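\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Res}[2]{\mathcal{R}(#1\leftrightarrow #2)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The Target Time of Hyperbolic Random Graphs]{The Target Time of Hyperbolic Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiwi, Schepers and Sylvester proved that the giant component of a Hyperbolic Random Graph (HRG) with power law exponent in $(2,3)$ has average hitting time of order $n$, both a.a.s.\ and in expectation. We give a short proof of this theorem which assumes no earlier result about the model. A deterministic argument bounds the average hitting time by a constant times the number of edges, plus a sum of cubes of vertex counts in sectors. The theorem then follows from Chebyshev's inequality. The same argument shows that the giant has linear size and bounded average effective resistance.

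\medskip
\noindent\textbf{\emph{Keywords---}} Hyperbolic random graph, random walk, target time, Kemeny's constant, effective resistance.\\
\textbf{\emph{AMS MSC 2020---}} 05C80, 05C81, 60J10.
\end{abstract}

\maketitle

\section{Introduction}

The Hyperbolic Random Graph (HRG) of Krioukov et al.~\cite{Krioukov} is formed by scattering about $n$ points in a hyperbolic disk and joining the pairs that are close. When its parameter $\alpha$ lies in $(\frac12,1)$, it resembles many networks met in practice: it is sparse and clustered, its degrees follow a power law~\cite{GPP}, and it has a component of linear size~\cite{BFM15}, the \emph{giant}, in which distances are short~\cite{ABF,FK,MS}.

A basic measure of how well a random walk explores a connected graph $G$ is the \emph{target time} $t_\odot(G)$, or Kemeny's constant. This is the mean hitting time when the start and the destination are independent samples from the stationary distribution. It is always at least linear in the number of vertices. Kiwi, Schepers and Sylvester~\cite{KSS} showed that the giant of the HRG attains this order, even though it is far from being an expander~\cite{KM}. The purpose of this paper is to give a simpler proof of that result, which is the main theorem of~\cite{KSS}.

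\subsection{Main Results}
Let $\calG_{\alpha,\nu}(n)$ be the Poissonized HRG, defined in Section~\ref{sec:HRG}, and let $\calC_{\alpha,\nu}(n)$ be its largest component. As in~\cite{KSS}, the statement `$X=\Theta(a_n)$ asymptotically almost surely (a.a.s.)' means that $\PP(c_1a_n\leq X\leq c_2a_n)\to1$ for some \emph{fixed} constants $c_1,c_2>0$.

\begin{theorem}[{\cite[Theorem 1]{KSS}}]\label{thm:main}
Fix $\frac12<\alpha<1$ and $\nu>0$. The giant $\calC:=\calC_{\alpha,\nu}(n)$ satisfies $t_\odot(\calC)=\Theta(n)$ a.a.s., and $\EE(t_\odot(\calC))=\Theta(n)$.
\end{theorem}

We prove the upper bounds for the sum of the target times of all components, so there is no need to identify the giant. A few more lines recover the order of the \emph{Kirchhoff index} $\calK(\calC)$, the sum of the effective resistances over all ordered pairs of vertices of $\calC$.

\begin{corollary}[{\cite[Theorem 4]{KSS}}]\label{cor:kirchhoff}
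In the same setting, $\calK(\calC)=\Theta(n^2)$ and $\calK(\calC)/|V(\calC)|^2=\Theta(1)$, both a.a.s.\ and in expectation.
\end{corollary}

\subsection{Proof Strategy}
Like~\cite{KSS}, we pass to effective resistances. The task is then to bound $\sum_v d(v)\Res{v}{o}$, where $d(v)$ is the degree of $v$ and $o$ is the vertex nearest to the origin.

The proof in~\cite{KSS} constructs flows on a tiling and bounds their energy. It estimates the gaps between well-connected tiles by a recursion, and separates degrees from resistances by H\"older's inequality. For the a.a.s.\ statement it then treats one factor by the typical bounded differences inequality in the binomial model, and the other through the variance of a sum of squared degrees. Three observations let us omit all of these steps.

\begin{enumerate}[(1)]
\item \emph{Cliques replace flows.} Two vertices of a clique of size $s$ are at resistance at most $2/s$. By the triangle inequality, a chain of cliques of geometrically growing sizes has bounded resistance.

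\item \emph{Degrees can be removed deterministically.} Suppose $v$ lies in the sector spanned by an edge whose ends are at bounded resistance from $o$, and that this sector holds $N$ vertices. If $v$ has a neighbour outside the sector, then $v$ is also at bounded resistance from $o$. If it has none, then $d(v)\leq N$. This leads to $d(v)\Res{v}{o}\leq Cd(v)+N^2$. The heavy-tailed degrees therefore enter only through the number of edges.

\item \emph{The error is local.} We charge the term $N^2$ to a single underpopulated dyadic sector near $v$, and then sum over all underpopulated sectors. At each scale, every summand is independent of all but a bounded number of the others, so the variance is easy to bound.
\end{enumerate}

\subsection{Related Work}
Theorem~\ref{thm:main} was proved in expectation in~\cite{KSSconf} and in full in~\cite{KSS}, and we know of no other proof. Fernley and Hirsch~\cite{FH} recently applied it, and adapted the flows behind it, in their study of the voter model.

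Several of our ingredients are borrowed. From~\cite{KSS} we take the reduction to resistances, the route to the center through dyadic regions holding at least half their expected number of vertices, and the use of a sector's population to bound the distance to such a route. Dyadic dissections of the HRG were used earlier by Fountoulakis and M\"uller~\cite{FM} and by M\"uller and Staps~\cite{MS}. The monotonicity of adjacency in Lemma~\ref{lem:geom}(i) is well known~\cite{ABF,BFM16}, and its proof by convexity appears in~\cite{Blasius}. Friedrich and Krohmer~\cite{FK} used this monotonicity to confine paths to sectors, and Lemma~\ref{lem:exit} is a variant of their argument. Observation (1) is similar in spirit to the multiscale proof of transience for scale-free percolation~\cite{HHJ}. The linear size of the giant~\cite{BFM15} and of the edge set~\cite{GPP} are known, but we reprove them since this takes only a few lines. Our contribution lies mainly in observations (2) and (3).

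\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions, the textbook facts we use, and two routine lemmas on the model. Section~\ref{sec:proof} contains the proofs of the main results, and Section~\ref{sec:conclusion} some closing comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We fix $\frac12<\alpha<1$ and $\nu>0$, and take $n$ large. All constants, including those in $\calO(\cdot)$ and $\Theta(\cdot)$, depend only on $\alpha$ and $\nu$. Graph distance in $G$ is denoted by $d_G(\cdot,\cdot)$. The target time and the total and average resistance of a graph with fewer than two vertices are taken to be $0$.

\subsection{Poisson Random Variables}
If $P$ is Poisson with mean $\mu$, then
\begin{equation}\label{eq:poisson}
\PP(P\leq\mu/2)\leq e^{-\mu/8}
\qquad\text{and}\qquad
\EE(P^{12})=\calO(1+\mu^{12}).
\end{equation}
The first is a Chernoff bound~\cite[Theorem A.1.15]{AS}, and the second holds because $\EE(P^{12})$ is a polynomial of degree $12$ in $\mu$. We also use the Mecke formula~\cite[Theorem 4.4]{LastPenrose}: for a Poisson process with intensity measure $\lambda$ and a measurable $g\geq0$, the sum of $g$ over ordered $k$-tuples of distinct points has mean $\int g\dd\lambda^{k}$.

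\subsection{The HRG Model}\label{sec:HRG}
A point $p$ of the hyperbolic plane $\HH^2$ has polar coordinates $(r_p,\theta_p)$ about the origin $O$, and $B_p(r)$ denotes the open ball of radius $r$ about $p$. If $\phi=\angle(p,q)\in[0,\pi]$ is the angle that $p$ and $q$ form at $O$, then the hyperbolic law of cosines can be written as
\begin{equation}\label{eq:cos}
\cosh d_{\HH^2}(p,q)=\cos^2(\phi/2)\cosh(r_p-r_q)+\sin^2(\phi/2)\cosh(r_p+r_q).
\end{equation}
Put $R:=2\ln(n/\nu)$, and write $p\sim q$ if $d_{\HH^2}(p,q)<R$. The vertex set of $\calG:=\calG_{\alpha,\nu}(n)=(V,E)$ is a Poisson process on $B_O(R)$ with intensity measure
\[
\mathrm{d}\lambda=\frac{n}{2\pi}f(r)\dd r\dd\theta,
\qquad\text{where}\qquad
f(r):=\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}=\calO(e^{-\alpha(R-r)}).
\]
Distinct vertices $u,v$ are adjacent when $u\sim v$. Note that $|V|$ is Poisson with mean $n$, and that
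\begin{equation}\label{eq:ball}
\lambda(B_O(r))=n\cdot\frac{\cosh(\alpha r)-1}{\cosh(\alpha R)-1}=\Theta(ne^{-\alpha(R-r)})
\qquad\text{for }R/2\leq r\leq R.
\end{equation}
Almost surely the vertices have distinct positive radii and distinct angular coordinates, and we assume this throughout.

\begin{lemma}\label{lem:geom}
Let $p,p',q\in B_O(R)$.
\begin{enumerate}[(i)]
\item If $p\sim q$, $r_{p'}\leq r_p$ and $\angle(p',q)\leq\angle(p,q)$, then $p'\sim q$.
\item If $r_p,r_q<\rho\leq R$ and $\angle(p,q)\leq e^{R/2-\rho}$, then $p\sim q$.
\item If $p\sim q$, then $\angle(p,q)\leq\pi\sqrt2\,e^{(R-r_p-r_q)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The ball $B_q(R)$ is convex and contains $O$ and $p$, so it contains the point of radius $r_{p'}$ on the segment $Op$. By~\eqref{eq:cos}, distance is non-decreasing in the angle when the radii are fixed, so the ball also contains $p'$.

(ii) By (i) we may assume $r_p=r_q<\rho$. The right-hand side of~\eqref{eq:cos} is then at most $1+\frac14\phi^2e^{2\rho}\leq1+\frac14e^R<\cosh R$.

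(iii) Since $\sin(\phi/2)\geq\phi/\pi$, equation~\eqref{eq:cos} gives $e^R\geq\frac12(\phi/\pi)^2e^{r_p+r_q}$.
\end{proof}

\begin{lemma}\label{lem:edges}
We have $\EE|E|=\calO(n)$ and $\Var|E|=o(n^2)$.
\end{lemma}
\begin{proof}
Let $D(p):=\lambda(B_p(R))$. As $\alpha>\frac12$, we have $\int_0^Re^{(R-r)/2}f(r)\dd r=\calO(1)$. By Lemma~\ref{lem:geom}(iii) and $n=\nu e^{R/2}$, it follows that
\[
D(p)\leq\sqrt2\,n\int_0^Re^{(R-r_p-r)/2}f(r)\dd r=\calO(e^{(R-r_p)/2}).
\]
The Mecke formula now gives $\EE|E|=\frac12\int D\dd\lambda=\calO(n)$. Applied to ordered pairs of edges with zero, one or two common ends, it gives $\EE(|E|^2)=(\EE|E|)^2+\int D^2\dd\lambda+\EE|E|$. Finally,
\[
\int D^2\dd\lambda=\calO(n)\int_0^Re^{(1-\alpha)(R-r)}\dd r=\calO(n^{3-2\alpha})=o(n^2).\qedhere
\]
\end{proof}

\subsection{Random Walks \& Effective Resistance}
Let $G$ be a connected graph on $h\geq2$ vertices. Write $\mathbf{E}_u(\tau_v)$ for the expected time the simple random walk from $u$ takes to reach $v$, and let $\pi(v):=d(v)/(2|E(G)|)$. The target time is
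\[
t_\odot(G):=\sum_{u,v}\pi(u)\pi(v)\mathbf{E}_u(\tau_v).
\]
The eigentime identity~\cite[Chapter 3]{AF} states that $t_\odot(G)=\sum_{i=2}^h(1-\beta_i)^{-1}$, where $1=\beta_1>\beta_2\geq\dots\geq\beta_h\geq-1$ are the eigenvalues of the transition matrix. Hence
\begin{equation}\label{eq:lower}
t_\odot(G)\geq(h-1)/2.
\end{equation}

Let $\Res{u}{v}$ be the effective resistance between $u$ and $v$ when every edge has unit resistance. It satisfies the triangle inequality~\cite[Corollary 10.8]{LP}, and it cannot decrease when edges are deleted~\cite[Theorem 9.12]{LP}. In particular $\Res{u}{v}\leq d_G(u,v)$, and
\begin{equation}\label{eq:clique}
\Res{u}{v}\leq2/s\qquad\text{if $u$ and $v$ lie in a common clique of size $s$.}
\end{equation}
Indeed, for $u\neq v$, the edge $uv$ in parallel with $s-2$ paths of length two has conductance $s/2$.

The commute time identity~\cite[Proposition 10.7]{LP} states that $\mathbf{E}_u(\tau_v)+\mathbf{E}_v(\tau_u)=2|E(G)|\Res{u}{v}$. Together with the triangle inequality it gives, for any vertex $w$,
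\begin{equation}\label{eq:upper}
t_\odot(G)=|E(G)|\sum_{u,v}\pi(u)\pi(v)\Res{u}{v}\leq\sum_vd(v)\Res{v}{w}.
\end{equation}

\section{The Target Time of the Giant}\label{sec:proof}

In Section~\ref{ssec:sectors} we define a random variable $Z$. In Section~\ref{ssec:resist} we show, deterministically, that $Z$ controls both the resistances and the size of the giant. We bound its mean and variance in Section~\ref{ssec:conc}, and deduce the main results in Section~\ref{ssec:final}.

\subsection{Sectors}\label{ssec:sectors}
Let $m:=\lfloor\log_2(n/\nu)\rfloor$, so that $2^m=\Theta(n)$. For $0\leq k\leq m$, cut $B_O(R)$ into $40\cdot2^{m-k}$ equal half-open sectors, starting from angle $0$. These are the \emph{sectors of level $k$}. Each sector of level $k+1$ is the union of two of level $k$. Put
\[
\rho_k:=R/2+(m-k)\ln2\in[R/2,R].
\]
Six consecutive sectors of level $k$ span the angle $\frac{12\pi}{40}2^{k-m}<2^{k-m}=e^{R/2-\rho_k}$. So, by Lemma~\ref{lem:geom}(ii),
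\begin{equation}\label{eq:six}
\begin{gathered}
\text{in any six consecutive sectors of level $k$,}\\
\text{the vertices of radius less than $\rho_k$ form a clique.}
\end{gathered}
\end{equation}

A \emph{hub} of a sector $J$ of level $k$ is a vertex in $J$ of radius less than $\rho_k$. Since $e^{R-\rho_k}=\Theta(2^k)$, equation~\eqref{eq:ball} shows that the number of hubs of $J$ is Poisson with mean
\begin{equation}\label{eq:mu}
\mu_k:=\frac{\lambda(B_O(\rho_k))}{40\cdot2^{m-k}}=\Theta(2^{(1-\alpha)k}).
\end{equation}
As $\alpha<1$, we may fix a constant $C$ such that $C\geq2+\sum_{k=0}^m2/\mu_k$ for all large $n$.

Call $J$ \emph{bad} if $k=0$ or if $J$ has fewer than $\mu_k/2$ hubs. If $k<m$, the \emph{window} of $J$ is the union of $J$ and the five sectors of level $k$ on each side of it. If $k=m$, the window is the whole disk. Let $N_J$ be the number of vertices in the window of $J$, and define
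\[
Z:=\sum_{J\text{ bad}}N_J^3,
\]
where the sum runs over the bad sectors of all levels.

\subsection{Bounds on Resistances}\label{ssec:resist}
We first show that an edge cannot leave the sector spanned by another edge unless the two are close in the graph.

\begin{lemma}\label{lem:exit}
Let $ab\in E$, and let $S$ be a closed sector of angle less than $\pi$ bounded by the rays from $O$ through $a$ and $b$. If a vertex $u\in S$ has a neighbour $u'\notin S$, then $u$ is within graph distance $2$ of $a$ or $b$.
\end{lemma}
\begin{proof}
A shortest arc from the direction of $u$ to that of $u'$ contains the direction of $a$ or of $b$. By symmetry, say it contains that of $a$, so $\angle(a,u')\leq\angle(u,u')$. Also $\angle(u,b)\leq\angle(a,b)$, since $u\in S$. Now apply Lemma~\ref{lem:geom}(i). If $r_a\leq r_u$, then $u\sim u'$ implies $a\sim u'$. If $r_u<r_a$, then $a\sim b$ implies $u\sim b$.
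\end{proof}

Let $o$ be the vertex nearest to the origin, and let $\calC_0$ be its component, the \emph{center component}. For $v\in V$, let $o_v$ be the vertex nearest to the origin in the component of $v$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:key}
For every $v\in V$ there is a bad sector $J=J(v)$ whose window contains both $v$ and a vertex of $\calC_0$, and for which
\begin{equation}\label{eq:key}
d(v)\Res{v}{o_v}\leq Cd(v)+N_J^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $I_k$ be the sector of level $k$ containing $v$, let $I_k^-$ and $I_k^+$ be the two sectors of level $k$ next to it, and put $U_k:=I_k^-\cup I_k\cup I_k^+$. For $k<m$, the set $U_{k+1}$ contains $U_k$ and consists of six consecutive sectors of level $k$.

Let $j$ be the largest level at which one of $I_j^-,I_j^+$ is bad, and let $J$ be such a bad sector. This level exists because all sectors of level $0$ are bad. If $j=m$, the window is the whole disk, and~\eqref{eq:key} holds since both factors on its left are at most $|V|=N_J$. So assume $j<m$. As $J\subseteq U_{j+1}$, the window of $J$ contains $U_{j+1}$, and hence $v$.

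\smallskip
\emph{Step 1: a chain of cliques.} For $j<k\leq m$, let $K_k$ consist of the hubs of $I_k^-$ and of $I_k^+$. Neither sector is bad, so each has a hub and $|K_k|\geq\mu_k$. Put $K_{m+1}:=\{o\}$.

For $j<k<m$, the vertices of $K_k\cup K_{k+1}$ lie in $U_{k+1}$ and have radius less than $\rho_k$, so they form a clique by~\eqref{eq:six}. The set $K_m\cup K_{m+1}$ is also a clique, because it lies in $B_O(R/2)$. Thus $K_{j+1}\subseteq V(\calC_0)$. Choosing one vertex from each $K_k$ and using~\eqref{eq:clique} and the triangle inequality, we get
\begin{equation}\label{eq:chain}
\Res{x}{o}\leq\sum_{k=j+1}^m\frac{2}{\mu_k}\leq C-2\qquad\text{for every }x\in K_{j+1}.
\end{equation}

\emph{Step 2: reaching the chain.} Choose a hub $a$ of $I_{j+1}^-$ and a hub $b$ of $I_{j+1}^+$. They are vertices of $\calC_0$ in the window of $J$, and they are adjacent by~\eqref{eq:six}. Let $S\subseteq U_{j+1}$ be the closed sector between them. It has angle less than $\pi$, contains $v$, and holds at most $N_J$ vertices.

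If the component of $v$ lies inside $S$, then $d(v)$ and $\Res{v}{o_v}$ are both at most $N_J$, and~\eqref{eq:key} follows. Otherwise, take a shortest path from $v$ to $V\setminus S$, and let $u$ be its penultimate vertex. By Lemma~\ref{lem:exit}, $u$ is within distance $2$ of $a$ or $b$. Therefore $o_v=o$ and, by~\eqref{eq:chain},
\[
\Res{v}{o_v}\leq d_\calG(v,u)+C.
\]
If $u=v$, this gives~\eqref{eq:key}. If $u\neq v$, then by minimality of the path all neighbours of $v$ lie in $S$, and so does the part of the path from $v$ to $u$. Hence $d(v)\,d_\calG(v,u)\leq N_J^2$, which again gives~\eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:det}
If $V\neq\emptyset$, then
\[
Y:=\sum_{v\in V}d(v)\Res{v}{o_v}\leq2C|E|+Z
\qquad\text{and}\qquad
|V(\calC_0)|\geq\frac{|V|^{3/2}}{6\sqrt Z}.
\]
\end{proposition}
\begin{proof}
A bad sector $J$ equals $J(v)$ for at most $N_J$ vertices $v$, since all of them lie in its window. Thus $\sum_vN_{J(v)}^2\leq Z$, and summing~\eqref{eq:key} proves the first bound.

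The same inequality shows that at least half of the vertices $v$ satisfy $N_{J(v)}\leq T:=\sqrt{2Z/|V|}$. Order $V$ cyclically by angle. The vertices in a window are consecutive in this order, so each such $v$ is at most $T-1$ places from a vertex of $\calC_0$. Hence $|V|/2\leq2T|V(\calC_0)|$, which implies the second bound.
\end{proof}

\subsection{Concentration}\label{ssec:conc}
Only one probabilistic estimate remains.

\begin{lemma}\label{lem:Z}
We have $\EE(Z)=\calO(n)$ and $\Var(Z)=\calO(n)$.
\end{lemma}
\begin{proof}
For a sector $J$ of level $k$, put $X_J:=N_J^3\mathbf{1}_{\{J\text{ bad}\}}$. The variable $N_J$ is Poisson with mean $\calO(2^k)$. For $k\geq1$, the Cauchy--Schwarz inequality, \eqref{eq:poisson} and~\eqref{eq:mu} give
\[
\EE(X_J^2)\leq\sqrt{\EE(N_J^{12})\,\PP(J\text{ is bad})}=\calO(2^{6k}e^{-\mu_k/16})=\calO(1),
\]
uniformly in $k$. For $k=0$ we have $\EE(X_J^2)=\EE(N_J^6)=\calO(1)$ directly. There are $\calO(2^m)=\calO(n)$ sectors in total, so $\EE(Z)=\calO(n)$.

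Let $Z_k$ be the sum of $X_J$ over the sectors of level $k$. Each $X_J$ is determined by the points in the window of $J$, and this window meets the windows of at most $40$ sectors of level $k$. Variables with disjoint windows are independent, and every other covariance is $\calO(1)$. Therefore $\Var(Z_k)=\calO(2^{m-k})$. By the triangle inequality in $L^2$,
\[
\sqrt{\Var(Z)}\leq\sum_{k=0}^m\sqrt{\Var(Z_k)}=\calO(2^{m/2})=\calO(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Target Time \& Average Resistance}\label{ssec:final}
Write $h:=|V(\calC)|$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:upper} and Proposition~\ref{prop:det}, summing over the components $H$ of $\calG$,
\[
t_\odot(\calC)\leq\sum_Ht_\odot(H)\leq Y\leq2C|E|+Z.
\]
By Lemmas~\ref{lem:edges} and~\ref{lem:Z}, the right-hand side has mean $\calO(n)$ and variance $o(n^2)$. By Chebyshev's inequality, a.a.s.\ it exceeds its mean by at most $n$. This proves both upper bounds.

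Chebyshev's inequality also shows that $|V|\geq n/2$ and $Z\leq\EE(Z)+n$ with probability $1-\calO(1/n)$. Since $h\geq|V(\calC_0)|$, Proposition~\ref{prop:det} then yields a constant $c>0$ such that
\begin{equation}\label{eq:giant}
\PP(h<cn)=\calO(1/n).
\end{equation}
By~\eqref{eq:lower}, we have $t_\odot(\calC)\geq(cn-1)/2$ a.a.s. As $t_\odot(\calC)\geq0$ always, the lower bound in expectation follows too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kirchhoff}]
For distinct $u,v\in V(\calC)$, the $d(u)$ edges at $u$ separate $u$ from $v$, so $\Res{u}{v}\geq1/d(u)$ by the Nash-Williams inequality~\cite[Chapter 9]{LP}. Using Cauchy--Schwarz on the left and the triangle inequality on the right, for $h\geq2$ we obtain
\[
\frac{(h-1)h^2}{2|E|}\leq\sum_{u\in V(\calC)}\frac{h-1}{d(u)}\leq\calK(\calC)\leq2h\sum_{v\in V(\calC)}\Res{v}{o_v}\leq2hY.
\]
A.a.s.\ we have $cn\leq h\leq|V|\leq2n$, $|E|=\calO(n)$ and $Y=\calO(n)$. This gives the a.a.s.\ claims, and with them the lower bounds in expectation.

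Since $\EE(Y^2)\leq\EE((2C|E|+Z)^2)=\calO(n^2)$, we have $\EE(\calK(\calC))\leq2\sqrt{\EE(|V|^2)\EE(Y^2)}=\calO(n^2)$. Finally, $\calK(\calC)/h^2$ is at most $2Y/(cn)$ if $h\geq cn$. Otherwise it is at most $cn$, because no resistance in $\calC$ exceeds $h$. By~\eqref{eq:giant}, its mean is $\calO(1)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The only property of the component $\calC$ that we used is $|V(\calC)|\geq|V(\calC_0)|$. So both results also hold for the center component, with which much of~\cite{KSS} works.

The two conditions on $\alpha$ have separate roles. The condition $\alpha<1$ makes the clique sizes in~\eqref{eq:mu} grow geometrically, while $\alpha>\frac12$ is needed only to count edges in Lemma~\ref{lem:edges}.

We have not revisited the results of~\cite{KSS} on cover times, maximum hitting times and commute times between prescribed vertices. Our argument is also wasteful in its constants, and it leaves open the question, raised in~\cite{KSS}, of the leading constant of $t_\odot(\calC)$.

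\end{document}
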